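\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pA}{\mathsf A}
\newcommand{\pB}{\mathsf B}
\newcommand{\pC}{\mathsf C}
\newcommand{\pD}{\mathsf D}

\title{Merging and splitting in space:\\ the role of dimension in animal group-size statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a lattice model in which animal groups perform random walks, merge on contact, and split at a small rate $\eps$. Niwa proposed that the resulting group sizes obey a scaling law that does not depend on the dimension of space. We prove that in every dimension $d\ge2$ the equilibrium size distribution converges as $\eps\to0$ to the mean-field profile of Degond, Liu and Pego, and that this is false for the nearest-neighbor model in dimension one. The first three moments of the distribution are exactly independent of dimension, and an identity for the fourth detects the difference. The result for $d\ge2$ rests on a derivation of the coagulation-fragmentation equation with diffusion from the particle system, valid for arbitrary splitting laws. Repeated collisions slow down merging and splitting by the same factor, which is logarithmic in the plane. Detailed balance is not assumed.
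\end{abstract}

\noindent{\bf Key words:} Fish schools, coagulation-fragmentation, kinetic limit, recollisions, critical dimension, nonequilibrium steady state.

\noindent{\bf AMS Subject classification:} 60K35, 82C22, 82C40, 92D50, 45K05.

\tableofcontents

\section{Introduction}

The sizes of animal groups are shaped by a competition between fusion and fission. For schools of pelagic fish, Niwa \cite{N03,N04} found that many data sets collapse onto one curve when size is measured in units of $x_{\rm av}$, the mean size of the group that contains a randomly chosen individual. In his model, schools hop between sites, merge when they share a site, and break at a size-independent rate into two pieces of uniformly distributed size. From simulations he drew two further conclusions \cite{N04}:
\begin{itemize}
\item $x_{\rm av}$ is proportional to the ratio of population density to splitting rate;
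\item the scaling law is the same in every dimension of space.
\end{itemize}
The second contrasts with the proposal of Bonabeau, Dagorn and Fr\'eon \cite{BDF} that group-size statistics reflect the effective dimension of the habitat.

The mathematical theory of Niwa's law has so far left space out. Following Ma et al.\ \cite{MJS}, Degond, Liu and Pego \cite{DLP} replaced the model by a mean-field coagulation-fragmentation equation. They proved that its equilibria are the dilations of one probability density $f_\star$, determined by
\begin{equation}\label{Ustar}
\frac{U_\star(s)}{(1-U_\star(s))^3}=s,\qquad U_\star(s)=\int_0^\infty(1-e^{-sm})f_\star(m)\,dm .
\end{equation}
This density is of order $m^{-2/3}$ for small $m$ and $m^{-3/2}e^{-4m/27}$ for large $m$. Its first four moments are $1$, $6$, $72$, $1320$.

It is not evident that $f_\star$ says anything about groups that move in space. The mean-field equation treats colliding groups as independent. But two fragments are born side by side, and they often collide again. In the plane, the case of most interest for animals, they do so with probability close to one. Moreover, an equilibrium is reached only in infinite time, and for this irreversible dynamics no formula for it is known.

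In this paper we decide both of Niwa's assertions for the following model on $\Z^d$, with continuous sizes as in Model C of \cite{DLP}.
\begin{itemize}
\item Each group jumps at rate $1$, according to a symmetric finite-range law $p$.
\item At rate $\eps$, a uniformly distributed fraction of each group leaves it by one such jump.
\item Groups at the same site merge at once.
\end{itemize}
For each population density $\rho>0$ there is a unique spatially ergodic equilibrium (Theorem~\ref{t:eq}). Let $M_x$ be the population of site $x$ in this equilibrium. We count groups in units of $\eps$ per site and measure sizes in units of $\rho/\eps$. The size distribution is then the measure
\begin{equation}\label{Feps}
F_\eps(dm)=\eps^{-1}\,\Prob(\eps M_0/\rho\in dm),\qquad m>0,
\end{equation}
which does not depend on $\rho$. We write $m_k$ for the $k$th moment of a measure.

\begin{theorem}\label{t:main}
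\begin{itemize}
\item[(i)] For all $d$, $p$ and $\eps$,
\[
m_1(F_\eps)=1,\qquad m_2(F_\eps)=3(2+\eps),\qquad m_3(F_\eps)=3(2+\eps)(12+5\eps).
\]
In particular $x_{\rm av}=\E M_0^2/\E M_0=3(2+\eps)\rho/\eps$.
\item[(ii)] If $d\ge2$, then $F_\eps\to f_\star(m)\,dm$ narrowly as $\eps\to0$. Moreover, the points $(\eps^{1/d}x,\eps M_x/\rho)$ with $M_x>0$ converge in law to a Poisson process on $\R^d\times(0,\infty)$ with intensity $f_\star(m)\,dx\,dm$.
\item[(iii)] If $d=1$ and $p(\pm1)=\frac12$, then
\[
\limsup_{\eps\to0}m_4(F_\eps)<1320=m_4(f_\star).
\]
No limit point of $F_\eps$ is a multiple of a dilation of $f_\star$.
\end{itemize}
\end{theorem}

Thus, for rare splitting, Niwa's first assertion holds in all dimensions, and his second holds for $d\ge2$ but does not extend to the line. Part (i) suggests why the failure is hard to see in simulations. Part (ii) extends to every symmetric law of the splitting fraction (Theorem~\ref{t:profile}). It also extends to integer sizes, where it yields the equilibria of Model D of \cite{DLP} (Corollary~\ref{c:D}).

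Our second main result, Theorem~\ref{t:kin}, derives the time-dependent coagulation-fragmentation equation with diffusion from the particle system when $d\ge2$. It holds in total variation, for spatially inhomogeneous data, and uniformly over all splitting laws, including Niwa's original rule for integer sizes. The mechanism is a cancellation. Splitting events that are undone by a recollision are removed from both the merging term and the splitting term. Both terms are thereby multiplied by the probability $\gamma$ that two neighboring walkers escape from each other. In the plane $\gamma$ is of order $1/\log(1/\eps)$, so the equation emerges only from the correction to the leading order. We pass from finite times to equilibrium by proving that the infinite system relaxes on the kinetic time scale.

Smoluchowski's equation for pure coagulation was derived from Brownian particles by Lang and Nguyen \cite{LN} and by Hammond and Rezakhanlou \cite{HR07,HR06}. The latter authors also treat the plane, and they allow size-dependent diffusivity, which we do not. These results hold on bounded time intervals and have no fragmentation. Guia\c s \cite{Gu} includes fragmentation, in a regime with many well-mixed particles per cell, where recollisions play no role. The escape probability appears in the rate equation for coalescing walks in \cite{BK}, and we close our hierarchy by an iteration in the manner of Lanford \cite{La}. Recent work on equations without detailed balance \cite{LNP,BT,Kr} concerns the mean-field level. We know of no earlier derivation of such an equation, or of its equilibrium, from dynamics in which fragments are born in contact.

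Several of our tools are classical. The construction of the equilibrium follows the theory of linear systems \cite[Chap.~IX]{Li}. The product measure in Lemma~\ref{l:occ} is well known \cite{ABD}, and the left and right paths of section~\ref{s:1d} come from the Brownian net \cite{SS}. Factorization of low-order correlations was observed for related mass transport models in \cite{KG,RM}, and a one-dimensional model close to ours was studied by physical arguments in \cite{KHP}.

The paper is organized as follows. Sections 2 and 3 describe the models and collect estimates on random walks. Part I (sections 4--5) proves the kinetic limit. Part II (sections 6--7) constructs the equilibrium and identifies its profile for $d\ge2$. Part III (sections 8--9) computes moments and treats the line.

\section{The spatial model and its mean-field equations}

\subsection{The particle system}

Let $p$ be a symmetric probability on $\Z^d$ with $p(0)=0$, whose support is finite and generates $\Z^d$. Sites $x,y$ are \emph{neighbors} if $p(y-x)>0$. A \emph{splitting law} is a probability kernel $b(m,dj)$, $m\ge0$, with $b(m,\cdot)$ carried by $[0,m]$.

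The state is $M=(M_x)\in[0,\infty)^{\Z^d}$, and $x$ is \emph{occupied} if $M_x>0$. Each ordered pair $(x,y)$ carries two independent Poisson processes of arrows.
\begin{itemize}
\item \emph{Jump arrows} have rate $p(y-x)$. The whole of $M_x$ moves to $y$.
\item \emph{Split arrows} have rate $\eps p(y-x)$. An amount $J$ with law $b(M_x,\cdot)$ moves from $x$ to $y$.
\end{itemize}
What arrives at $y$ is added to $M_y$. The rates are bounded and of finite range, so $M_x(t)$ depends on finitely many arrows and initial values, and the process is well defined. Size-dependent splitting rates bounded by $\eps$ are included, by giving $b(m,\cdot)$ an atom at $0$.

\subsection{Mean-field equations}

A \emph{test function} is a bounded Borel function on $[0,\infty)^k$ that vanishes whenever one of its arguments is zero. Measures live on $(0,\infty)^k$, and $\|\cdot\|$ is the total variation norm. For a test function $\psi$ of one variable put
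\[
D\psi(m,m')=\psi(m+m')-\psi(m)-\psi(m').
\]
This is a symmetric test function of two variables. Let $Sf$ be the image of $f(dm)\,b(m,dj)$ under $(m,j)\mapsto(m-j,j)$, restricted to $(0,\infty)^2$. The coagulation-fragmentation operator is defined by
\begin{equation}\label{Q}
\ip{Q(f),\psi}=\ip{f\otimes f-Sf,\,D\psi}.
\end{equation}
When $b(m,\cdot)$ is uniform on $[0,m]$, the equation $\partial_tf=Q(f)$ is Model C of \cite{DLP}. When it is uniform on $\{0,\dots,m\}$, it is Model D.

Put $\Delta g(x)=\sum_zp(z)(g(x+z)-g(x))$. We will compare the particle system with
\begin{equation}\label{MF}
\partial_tf_t(x)=\Delta f_t(x)+\eps\gamma\,Q(f_t(x)),\qquad x\in\Z^d,
\end{equation}
where $\gamma$ is defined in \eqref{gamma} below. The map $Q$ is locally Lipschitz in total variation. For $f\ge0$ we have $Q(f)+(2\|f\|+1)f\ge0$, and the total mass of $Q(f)$ is at most $\|f\|-\|f\|^2$. Hence, by Picard iteration and the maximum principle, nonnegative data with $\sup_x\|f_0(x)\|\le\beta$, where $\beta\ge1$, give a unique global nonnegative solution with the same bound.

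\section{Occupied sites and random walks}

\begin{lemma}\label{l:occ}
Suppose the $M_x(0)$ are independent, and let $y_1,\dots,y_k$ be distinct sites.
\begin{itemize}
\item[(i)] If $\Prob(M_x(0)>0)\le n:=\eps/(1+\eps)$ for all $x$, then the $y_i$ are all occupied at time $t$ with probability at most $n^k$.
\item[(ii)] If $\Prob(M_x(0)>0)\le\beta\eps$ for all $x$, where $\beta\ge1$ and $2\beta\eps\le1$, then this probability is at most $(2\beta\eps)^k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi\in\{0,1\}^{\Z^d}$ be driven by the same arrows. A jump arrow from $x$ to $y$ replaces $(\xi_x,\xi_y)$ by $(0,\xi_x\vee\xi_y)$, and a split arrow replaces it by $(\xi_x,\xi_x\vee\xi_y)$. If $\xi$ covers the occupied sites initially, it does so forever. On a pair of neighbors, $10\leftrightarrow01$ has the same rate in both directions, and the rate of $10\to11$ is $\eps$ times that of $11\to10$. So the Bernoulli product measure of density $n$ is reversible for $\xi$, which gives (i). For (ii), let $\xi$ use additional split arrows, up to the total rate $2\beta\eps$. Its reversible density then lies in $[\beta\eps,2\beta\eps]$.
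\end{proof}

A \emph{walk} is a Markov chain with generator $\Delta$, and $P_t(x)$ is its transition kernel. We use the standard bounds \cite{LL,Sp}
\begin{equation}\label{rw}
P_t(x)\le Ct^{-d/2},\qquad \sum_x|P_t(x+z)-P_t(x)|\le C|z|t^{-1/2}.
\end{equation}
For $d=2$ we also use $P_t(x)\le C|x|^{-2}$, and $P_t(0)\ge c/t$ for $t\ge1$.

Let $\gamma(t)$ be the probability that two independent walks, started at $0$ and at a site with law $p$, do not meet by time $t$. As $t\to\infty$, $\gamma(t)$ has a positive limit if $d\ge3$, and $\gamma(t)\log t$ has a positive finite limit if $d=2$ \cite{Sp}. For $d\ge2$ we set
\begin{equation}\label{gamma}
\gamma=\gamma(1/\eps),\qquad t_\eps=\frac1{\eps\gamma},\qquad L=\log\frac1\eps .
\end{equation}
We also need two lengths and two times:
\begin{equation}\label{scales}
\ell=\eps^{-1/d}L^{-3},\qquad \Lambda=\eps^{-1/2}L^{-1},\qquad \tau=\eps^{-1}L^{-4},\qquad \tau'=\eps^{-1}L^{-1}.
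\end{equation}
Then $\gamma\ge c/L$, and for fixed $T>0$ both $\gamma(\tau)/\gamma$ and $\gamma(Tt_\eps)/\gamma$ tend to $1$. Note that $\ell$ is much smaller than the typical distance $\eps^{-1/d}$ between groups.

\begin{lemma}\label{l:rw}
Let $d\ge2$, fix $T$, and let $Y,Y'$ be independent walks. As $\eps\to0$:
\begin{itemize}
\item[(i)] the probability that they meet before time $Tt_\eps$ tends to $0$, uniformly for $|Y_0-Y_0'|\ge\ell$;
\item[(ii)] $\eps\int_0^{Tt_\eps}\Prob(|Y_s-Y_s'|<\Lambda)\,ds\to0$, uniformly in the starting points.
\end{itemize}
\end{lemma}

\begin{proof}
For $d\ge3$, (i) follows from transience. For $d=2$ put $t=Tt_\eps$ and $y=Y_0-Y'_0$. By the strong Markov property, the probability is at most
\[
\frac{\int_0^{2t}P_{2s}(y)\,ds}{\int_0^tP_{2s}(0)\,ds}\le C\,\frac{1+\log(t/\ell^2)}{\log t}=O\Big(\frac{\log L}{L}\Big).
\]
In (ii) the integrand is at most $C\min(1,\Lambda^2/s)$ by \eqref{rw}. So the expression is $O(\eps\Lambda^2L)=O(1/L)$.
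\end{proof}

\part{From particles to the kinetic equation}

\section{Equations for the correlation measures}

In this part $d\ge2$, the splitting law is arbitrary, and $\beta\ge1$ is fixed. The initial values $M_x(0)$ are independent, with $\Prob(M_x(0)>0)\le\beta\eps$. Constants may depend on $p$, on $\beta$ and on the order $k$ of the correlation. They never depend on $b$ or on the initial law.

For distinct sites $y=(y_1,\dots,y_k)$, define a measure $c_t(y)$ by
\[
\ip{c_t(y),F}=\eps^{-k}\,\E F(M_{y_1}(t),\dots,M_{y_k}(t)).
\]
Lemma~\ref{l:occ} gives the a priori bound
\begin{equation}\label{apriori}
\|c_t(y)\|\le(2\beta)^k .
\end{equation}
Let $D_i$ and $S_i$ denote $D$ and $S$ acting on the $i$th variable, with the new variable placed last. Let $F_i$ be obtained from $F$ by replacing $m_i$ with $J\sim b(m_i,\cdot)$ and averaging.

Write $y^{i,z}$ for $y$ with $y_i$ replaced by $y_i+z$. If $y_i+z=y_j$, we assign a \emph{boundary value} to $c_t(y^{i,z})$ as follows. Take the correlation measure of the $k-1$ sites other than $y_i$ and split the group at $y_j$. The part that stays is the $j$th variable, and the part that leaves is the $i$th. Boundary values also satisfy \eqref{apriori}.

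\begin{lemma}\label{l:hier}
For distinct sites $y$,
\begin{equation}\label{hier}
\partial_tc_t(y)=\sum_{i,z}p(z)\big(c_t(y^{i,z})-c_t(y)\big)+\eps R_t(y),\qquad \|R_t(y)\|\le C .
\end{equation}
If no two of the $y_i$ are neighbors and $|F|\le1$, then
\begin{align}
\ip{R_t(y),F}={}&\sum_{i,z}p(z)\ip{c_t(y,y_i+z)-S_ic_t(y),\,D_iF}\notag\\
&+\sum_{i,z}p(z)\ip{c_t(y^{i,z})-c_t(y),\,F_i}+O(\eps).\label{R}
\end{align}
\end{lemma}

\begin{proof}
We list the contributions to $\partial_t\ip{c_t(y),F}$, omitting the factor $p(z)$. First let $w=y_i+z$ not belong to $y$.
\begin{itemize}
\item A jump arrow from $y_i$ to $w$ empties $y_i$. It contributes $-\ip{c_t(y),F}$.
\item A jump arrow from $w$ to $y_i$ contributes $\ip{c_t(y^{i,z}),F}+\eps\ip{c_t(y,w),D_iF}$, by the definition of $D_i$.
\item A split arrow from $y_i$ to $w$ replaces $m_i$ by $m_i-J$. It contributes $-\eps\ip{S_ic_t(y),D_iF}-\eps\ip{c_t(y),F_i}$.
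\item A split arrow from $w$ to $y_i$ contributes $\eps\ip{c_t(y^{i,z}),F_i}+O(\eps^2)$. The error comes from the event that $w$ and all the sites of $y$ are occupied.
\end{itemize}
Now let $y_i+z=y_j$. A jump arrow from $y_i$ to $y_j$ contributes $-\ip{c_t(y),F}$. A split arrow from $y_j$ to $y_i$ changes $F$ as if $y_i$ were empty, except on the event that all $k$ sites are occupied. Its rate $\eps$ cancels one factor $\eps^{-1}$ of the normalization. So it contributes the boundary value $\ip{c_t(y^{i,z}),F}$, up to $O(\eps)$. Each arrow has now been counted once, and summation proves the lemma.
\end{proof}

Let $Y=(Y^1,\dots,Y^k)$ be independent walks started at $y$. Let $\vartheta\le t$ be a stopping time, no later than the first meeting of two of them. Dynkin's formula turns \eqref{hier} into
\begin{equation}\label{dynkin}
c_t(y)=\E\,c_{t-\vartheta}(Y_\vartheta)+\eps\,\E\int_0^\vartheta R_{t-s}(Y_s)\,ds ,
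\end{equation}
where the boundary value is used at a meeting. The time $\vartheta$ may also depend on additional independent walks.

\section{The kinetic limit}

Let $f_t(x)$ solve \eqref{MF} with $f_0(x)=c_0(x)$, and put
\[
g_t(y)=f_t(y_1)\otimes\dots\otimes f_t(y_k).
\]
We call $y$ \emph{$r$-separated} if $|y_i-y_j|\ge r$ for $i\ne j$.

\begin{theorem}\label{t:kin}
Let $d\ge2$. For every $k\ge1$ and $T<\infty$,
\[
\sup\big\{\|c_t(y)-g_t(y)\|:\ 0\le t\le Tt_\eps,\ y\in(\Z^d)^k\text{ is $\ell$-separated}\big\}\to0
\]
as $\eps\to0$. The convergence is uniform over all splitting laws and all product initial laws with $\Prob(M_x(0)>0)\le\beta\eps$.
\end{theorem}

In the variables $t/t_\eps$ and $x/\sqrt{t_\eps}$, equation \eqref{MF} is a finite-difference form of $\partial_tf=\frac12\nabla\cdot(\Sigma\nabla f)+Q(f)$, where $\Sigma$ is the covariance matrix of $p$.

Denote by $\delta_k(t)$ the supremum of $\|c_s(y)-g_s(y)\|$ over $s\le t$, over $\ell$-separated $y$, and over all admissible splitting laws and initial laws. Then $\delta_k\le2(2\beta)^k$. By \eqref{MF}, $g$ satisfies the equation in \eqref{hier}, with its own values at coinciding sites and with $R$ replaced by $\gamma\bar R$, where
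\[
\ip{\bar R_t(y),F}=\sum_i\ip{g_t(y,y_i)-S_ig_t(y),\,D_iF}.
\]

\subsection{Recollisions}

Each of the two terms in the first line of \eqref{R} is of order one. The following lemma shows that their difference has the mean-field form, with the factor $\gamma$.

\begin{lemma}\label{l:recoll}
Uniformly for $\Lambda$-separated $y$ and $t\ge2\tau'$,
\[
\|R_t(y)-\gamma\bar R_t(y)\|\le3k\gamma\big(\delta_k(t)+\delta_{k+1}(t)\big)+o(\gamma).
\]
\end{lemma}

\begin{proof}
Let $|F|\le1$, so that $|D_iF|\le3$. Errors of size $O(L^{-2})$ are $o(\gamma)$. By Doob's inequality, a walk moves farther than $\Lambda/4$ before time $\tau$ with probability at most $C\tau/\Lambda^2=CL^{-2}$.

1. \emph{The gradient term.} Use \eqref{dynkin}, stopping at time $\tau$ or when some walk has moved farther than $\Lambda/4$. No two walks meet before then. Since $\eps\tau=L^{-4}$, we obtain
\[
c_t(y)=\E\,c_{t-\tau}(Y_\tau)+O(L^{-2}),
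\]
where in this formula $c$ is taken to be zero at coinciding sites. The same holds with $y^{i,z}$ in place of $y$. By \eqref{rw},
\[
\|c_t(y^{i,z})-c_t(y)\|\le C(\tau^{-1/2}+L^{-2}).
\]
So the second line of \eqref{R} is $o(\gamma)$.

2. \emph{Cancellation.} Fix $i$. Add an independent walk $Y'$ started at $y_i+z$, where $z$ has law $p$. Let $\sigma$ be the first meeting time of $Y^i$ and $Y'$. Let $\vartheta$ be the smallest of $\sigma$, $\tau$, and the first time that one of the $k+1$ walks has moved farther than $\Lambda/4$. Apply \eqref{dynkin} to $(Y,Y')$ and to $Y$, with this same stopping time, and subtract:
\begin{multline*}
\sum_zp(z)\ip{c_t(y,y_i+z)-S_ic_t(y),D_iF}\\
=\E\ip{c_{t-\vartheta}(Y_\vartheta,Y'_\vartheta)-S_ic_{t-\vartheta}(Y_\vartheta),D_iF}+O(\eps\tau).
\end{multline*}
If $\vartheta=\sigma$, the boundary value $c_{t-\sigma}(Y_\sigma,Y_\sigma')$ equals $S_ic_{t-\sigma}(Y_\sigma)$, possibly with the variables $i$ and $k+1$ interchanged. As $D_iF$ is symmetric in these two variables, the integrand vanishes on this event.

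Let $\mathcal G$ be the event that $\sigma>\tau$, that no walk moves farther than $\Lambda/4$ up to time $\tau$, and that $|Y^i_\tau-Y'_\tau|\ge\ell$. The last condition fails with probability at most $C(\ell^2/\tau)^{d/2}\le CL^{-2}$. Hence
\[
\Prob(\mathcal G)=\gamma(\tau)+O(L^{-2})=\gamma+o(\gamma),
\]
and the right-hand side above equals
\begin{equation}\label{escaped}
\E\big[\ip{c_{t-\tau}(Y_\tau,Y'_\tau)-S_ic_{t-\tau}(Y_\tau),D_iF};\ \mathcal G\big]+O(L^{-2}).
\end{equation}

3. \emph{Factorization.} On $\mathcal G$ the sites $(Y_\tau,Y'_\tau)$ are $\ell$-separated. Replacing $c$ by $g$ in \eqref{escaped} therefore costs at most $3\Prob(\mathcal G)(\delta_k(t)+\delta_{k+1}(t))$.

By Duhamel's formula for \eqref{MF}, $f_t=P_s*f_{t-s}+O(\eps s)$ for $s\le t$. Use this at time $t-\tau$ with $s=\tau'$, and at time $t$ with $s=\tau$. With \eqref{rw} it gives
\[
\|f_t(x)-f_{t-\tau}(x')\|\le C\big(\Lambda/\sqrt{\tau'}+\eps\tau'\big)=O(L^{-1/2})\qquad\text{for }|x-x'|\le\Lambda .
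\]
So on $\mathcal G$ we may replace $g_{t-\tau}(Y_\tau,Y_\tau')$ by $g_t(y,y_i)$, and $g_{t-\tau}(Y_\tau)$ by $g_t(y)$, at a total cost $o(\gamma)$. Summing over $i$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:kin}}

1. Let $y$ be $\ell$-separated and $t\le Tt_\eps$. Apply Dynkin's formula to $c-g$, stopping at time $t$ or at the first meeting. At time $0$ we have $c=g$ at distinct sites. Therefore
\[
\|c_t(y)-g_t(y)\|\le C\,\Prob(\text{a meeting occurs by time }t)
+\eps\,\E\int_0^\vartheta\|(R-\gamma\bar R)_{t-s}(Y_s)\|\,ds .
\]
The first term is $o(1)$ by Lemma~\ref{l:rw}(i). The integrand is bounded. So the times at which $Y_s$ is not $\Lambda$-separated contribute $o(1)$, by Lemma~\ref{l:rw}(ii). The times with $t-s<2\tau'$ contribute $O(\eps\tau')=o(1)$. At all other times Lemma~\ref{l:recoll} applies. Since $\eps\gamma t_\eps=1$, we find
\[
\delta_k(Tt_\eps)\le3k\int_0^T\big(\delta_k(st_\eps)+\delta_{k+1}(st_\eps)\big)\,ds+o(1).
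\]

2. Put $e_k(T)=\max_{j\le k}\limsup_{\eps\to0}\delta_j(Tt_\eps)$. By Fatou's lemma and \eqref{apriori},
\[
e_k(T)\le6k\int_0^Te_{k+1}(s)\,ds,\qquad e_k\le2(2\beta)^k .
\]
Suppose that all the $e_k$ vanish on $[0,T_0]$, as they do for $T_0=0$. After $n$ iterations,
\[
e_k(T_0+h)\le2(2\beta)^k\binom{k+n-1}{n}(12\beta h)^n .
\]
This tends to zero as $n\to\infty$ if $12\beta h<1$. The step $h$ does not depend on $T_0$ or $k$, so all the $e_k$ vanish identically. \qed

\part{The equilibrium}

\section{Convergence to equilibrium and the relaxation time}

From now on each split arrow carries an independent fraction $q$, and $J=qM_x$. The law of $q$ is carried by $(0,1)$ and is symmetric under $q\mapsto1-q$. We put $\kappa=\E\,q(1-q)$. For the uniform law $\kappa=\frac16$. In this section $d\ge1$ is arbitrary.

The dynamics is now linear. Let $K_{s,t}(x,y)$ be the fraction of the population at $x$ at time $s$ that is found at $y$ at time $t$. Then
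\[
M_y(t)=(M(s)K_{s,t})_y:=\sum_xM_x(s)K_{s,t}(x,y).
\]
Given the arrows, $K$ is the transition kernel of a single individual. After averaging over the arrows, $k$ conditionally independent individuals form a Markov chain on $(\Z^d)^k$, with kernel
\begin{equation}\label{kpoint}
\mathcal P_t(x,y)=\E\prod_{i=1}^kK_{0,t}(x_i,y_i).
\end{equation}
If a site holds $n$ of them, a given subset of $j\ge1$ makes the jump $z$ at rate $p(z)\lambda_{n,j}$, where
\begin{equation}\label{lambda}
\lambda_{n,j}=\one_{j=n}+\eps\,\E\,q^j(1-q)^{n-j}.
\end{equation}

For $k=2$ the difference of the two positions is itself a Markov chain. We denote its kernel by $G_t$. It jumps according to $p$, at rate $2+\eps$ away from the origin and at rate $2\eps\kappa$ at the origin. It is reversible for the measure
\[
\pi(y)=1\quad(y\ne0),\qquad \pi(0)=w_2:=\frac{2+\eps}{2\eps\kappa}>1 .
\]
Since $\pi$ is infinite, $G_t(y,y')\to0$ as $t\to\infty$. If $Z$ is a translation-invariant, square-integrable field independent of the arrows after time $-t$, then \eqref{kpoint} gives
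\begin{equation}\label{twopoint}
\E\big[(ZK_{-t,0})_0(ZK_{-t,0})_y\big]=\sum_{y'}\E[Z_0Z_{y'}]\,G_t(y',y).
\end{equation}

\begin{theorem}\label{t:eq}
The fields $W^t_y=\sum_xK_{-t,0}(x,y)$ converge in $L^2$, as $t\to\infty$, to a field $W$ whose law is stationary and spatially ergodic. It satisfies
\begin{equation}\label{Wmom}
\E W_0=1,\qquad \E W_0W_y=\pi(y),\qquad \Prob(W_0>0)\le\eps .
\end{equation}
For every ergodic translation-invariant initial law with mean $\rho<\infty$, the finite-dimensional distributions of $M(t)$ converge to those of $\rho W$.
\end{theorem}

\begin{proof}
1. The column sums of $K_{-t',-t}$ have mean one and are independent of $K_{-t,0}$. So $W^t_y$ is a martingale in $t$. By \eqref{twopoint},
\[
\E W_0^tW_y^t=\sum_{y'}G_t(y',y)=\pi(y)-(w_2-1)G_t(0,y).
\]
This gives $L^2$ convergence and the first two formulas in \eqref{Wmom}. The same construction at time $s$ yields a field $W(s)$ with the law of $W$, which depends only on the earlier arrows. We have $W=W(s)K_{s,0}$ for $s<0$, so the law is stationary. It is spatially ergodic because $W$ is a translation-covariant function of the arrows.

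2. Let $Z\ge0$ be an ergodic field with mean $\rho$, independent of the arrows. Suppose first that it is bounded. The spectral measure $\mu$ of $Z-\rho$ has no atom at $0$, and \eqref{twopoint} gives
\[
\E\big((ZK_{-t,0})_0-\rho W_0^t\big)^2=\int\hat G_t(\theta)\,\mu(d\theta),\qquad \hat G_t(\theta)=\sum_ye^{i\theta\cdot y}G_t(y,0).
\]
Here $|\hat G_t|\le w_2$. The backward equation for $G$ reads
\[
\partial_t\hat G_t=-(2+\eps)(1-\hat p(\theta))\hat G_t-(2+\eps-2\eps\kappa)\sum_zp(z)\big(G_t(z,0)-G_t(0,0)\big).
\]
The last term tends to zero, so $\hat G_t(\theta)\to0$ for $\theta\ne0$. Hence $(ZK_{-t,0})_0\to\rho W_0$ in $L^2$. For unbounded $Z$ we get convergence in $L^1$ by truncation, since $K$ preserves positivity and the mean.

3. Finally, take the $Z_x$ independent, equal to $1/n$ with probability $n=\eps/(1+\eps)$ and to zero otherwise. Lemma~\ref{l:occ}(i) then gives $\Prob(W_0>0)\le n$.
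\end{proof}

The next estimate is uniform in $\eps$. It is what connects the kinetic limit with the equilibrium.

\begin{proposition}\label{p:relax}
Let $\eps\le\frac12$. Let the $Z_x$ be independent of each other and of the arrows, equal to $1/\eps$ with probability $\eps$ and to zero otherwise. Then, with $C$ depending only on $\kappa$,
\[
\E\big|(ZK_{-t,0})_0-W_0\big|\le C\big(\eps t\,\gamma(2t)\big)^{-1/2}.
\]
\end{proposition}

\begin{proof}
The fields $Z$ and $W(-t)$ have mean one and are independent of the arrows after time $-t$. Each has uncorrelated entries with variance at most $C/\eps$. Apply \eqref{twopoint} to $Z-1$ and to $W(-t)-1$. The triangle inequality gives
\[
\E\big((ZK_{-t,0})_0-W_0\big)^2\le C\eps^{-1}G_t(0,0).
\]
By Lemma~\ref{l:occ} and \eqref{Wmom}, the difference is nonzero with probability at most $3\eps$. So its $L^1$ norm is at most $CG_t(0,0)^{1/2}$, by the Cauchy--Schwarz inequality.

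By reversibility $G_t(0,0)$ is nonincreasing in $t$. Hence $tG_t(0,0)$ is at most the expected time that the chain spends at $0$ up to time $t$. Each visit has mean duration $1/(2\eps\kappa)$. Each excursion outlasts $t$ with probability $\gamma((1+\eps/2)t)\ge\gamma(2t)$. Therefore $tG_t(0,0)\le1/(2\eps\kappa\gamma(2t))$.
\end{proof}

\section{The equilibrium profile in dimensions two and higher}

Let $F_\eps$ be $\eps^{-1}$ times the law of $\eps W_0$, restricted to $(0,\infty)$, as in \eqref{Feps}. We write $\breve F(s)=\int(1-e^{-sm})F(dm)$ for the Bernstein transform.

\begin{theorem}\label{t:profile}
Let $d\ge2$. As $\eps\to0$, $F_\eps$ converges narrowly to a probability measure $F$ that does not depend on $d$ or $p$. It is the unique finite measure on $(0,\infty)$ with $m_1(F)=1$ and $m_2(F)<\infty$ whose transform $U=\breve F$ satisfies
\begin{equation}\label{stat}
U(s)^2+U(s)=2\,\E\,U(qs).
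\end{equation}
The point process $\sum_{x:W_x>0}\delta_{(\eps^{1/d}x,\eps W_x)}$ converges in law, for the vague topology on $\R^d\times(0,\infty)$, to the Poisson process with intensity $dx\,F(dm)$.
\end{theorem}

For uniform $q$, \eqref{stat} is the stationary equation of Model C. By \cite[Thm.~5.1]{DLP}, its solution with first moment one is the function $U_\star$ in \eqref{Ustar}. So Theorem~\ref{t:profile} contains Theorem~\ref{t:main}(ii).

\begin{proof}
1. \emph{Exchange of limits.} Fix $T>0$ and let $M=ZK_{-Tt_\eps,0}$, with $Z$ as in Proposition~\ref{p:relax}. Since $\gamma(2Tt_\eps)/\gamma\to1$,
\begin{equation}\label{close}
\limsup_{\eps\to0}\E|M_0-W_0|\le CT^{-1/2}.
\end{equation}
The dynamics is invariant under dilation of size, so Theorem~\ref{t:kin} applies to $\eps M$. The solution of \eqref{MF} is constant in space. At time $Tt_\eps$ it equals $\phi_T$, where $\partial_T\phi_T=Q(\phi_T)$ and $\phi_0$ is the unit mass at $m=1$. Thus, for every Lipschitz test function $\psi$,
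\[
\limsup_{\eps\to0}|\ip{F_\eps-\phi_T,\psi}|\le C\operatorname{Lip}(\psi)\,T^{-1/2}.
\]
It follows that $\lim_{\eps\to0}\ip{F_\eps,\psi}$ and $\lim_{T\to\infty}\ip{\phi_T,\psi}$ exist and are equal.

2. \emph{Identification.} By \eqref{Wmom}, $m_0(F_\eps)\le1$, $m_1(F_\eps)=1$ and $m_2(F_\eps)=\eps w_2$ is bounded. So the common limit in step 1 is $\ip{F,\psi}$, for a measure $F$ on $(0,\infty)$ with $m_0\le1$, $m_1=1$ and $m_2<\infty$. Testing \eqref{Q} with $1-e^{-sm}$ gives
\[
\partial_T\breve\phi_T(s)=-\breve\phi_T(s)^2-\breve\phi_T(s)+2\,\E\,\breve\phi_T(qs).
\]
As $T\to\infty$ both $\breve\phi_T(s)$ and the right-hand side converge. So the limit of the latter is zero, which is \eqref{stat}. Letting $s\to\infty$ in \eqref{stat} gives $m_0(F)=1$. Hence no groups are lost at size zero, and the convergence is narrow.

Uniqueness is the usual contraction argument for smoothing transforms (cf.\ \cite{DL}). If $U$ and $V$ are two solutions, then $a=\sup_s|U(s)-V(s)|/s^2$ is finite. Equation \eqref{stat} gives $a\le2a\,\E q^2=(1-2\kappa)a$, so $a=0$.

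3. \emph{The Poisson limit.} Let $h\ge0$ be Lipschitz with compact support in $\R^d\times(0,\infty)$. Put $\chi=1-e^{-h}$ and $\chi_y=\chi(\eps^{1/d}y,\cdot)$. Expanding the product $\prod_y(1-\chi_y(\eps M_y))$ gives
\[
\E\exp\Big(-\sum_yh(\eps^{1/d}y,\eps M_y)\Big)
=\sum_{k\ge0}\frac{(-\eps)^k}{k!}\sum_{y\text{ distinct}}\ip{c_{Tt_\eps}(y),\chi_{y_1}\otimes\dots\otimes\chi_{y_k}},
\]
where $c$ denotes the correlation measures of $\eps M$. By \eqref{apriori} the $k$th term is bounded by $C^k/k!$. The tuples that are not $\ell$-separated make up a vanishing fraction of the inner sum, because $\eps^{1/d}\ell\to0$. So, by Theorem~\ref{t:kin}, the series converges to $\exp(-\iint\chi\,dx\,d\phi_T)$.

Replacing $M$ by $W$ changes the left-hand side by at most $C_h\,\E|M_0-W_0|$, since $O(1/\eps)$ sites are involved. Now use \eqref{close} and let $T\to\infty$.
\end{proof}

\subsection{Integer sizes}

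Let sizes be integers, and let $J$ be uniform on $\{0,\dots,m\}$. This is the splitting rule of Model D. Equivalently, $J$ is binomial with parameters $m$ and $q$, where $q$ is uniform. So individuals move independently according to $K$.

Start from independent Poisson populations of mean $\rho$. Given the arrows, the populations after time $t$ are independent Poisson variables with means $\rho W^t_y$. They converge in law to an equilibrium $\eta$ that is conditionally Poisson with means $\rho W_y$. Consequently
\[
\eps^{-1}\,\E(1-z^{\eta_0})=\breve F_\eps\big(\rho(1-z)/\eps\big).
\]
Narrow convergence implies uniform convergence of Bernstein transforms \cite[Sec.~3]{DLP}. This proves the following.

\begin{corollary}\label{c:D}
If $d\ge2$, then as $\eps\to0$,
\[
\sup_{\rho>0,\ 0\le z\le1}\Big|\eps^{-1}\E(1-z^{\eta_0})-U_\star\big(\rho(1-z)/\eps\big)\Big|\to0 .
\]
\end{corollary}

By \cite[Sec.~11]{DLP}, $U_\star(\mu(1-z))=\sum_{i\ge1}(1-z^i)f_{\mu,i}$, where $f_\mu$ is the equilibrium of Model D with first moment $\mu$. So the size distribution converges to $f_\mu$ if $\rho/\eps\to\mu\in(0,\infty)$. If $\rho/\eps\to\infty$, it converges to $f_\star$ after rescaling.

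\part{Dependence on dimension}

\section{Exact moments}

In this part $q$ is uniform. For $z\in\Z^d$ write $a_y=K_{0,t}(0,y)$ and $b_y=K_{0,t}(z,y)$, and define
\begin{equation}\label{I}
\Psi(t)=\sum_zp(z)\,\E\sum_ya_yb_y(a_y-b_y)^2,\qquad I_\eps=\int_0^\infty\Psi(t)\,dt .
\end{equation}
A site contributes to $\Psi$ only if it holds members of two initially adjacent groups, in different proportions.

\begin{theorem}\label{t:mom}
For all $d$, $p$ and $\eps$, the formulas of Theorem~\ref{t:main}(i) hold, and
\begin{equation}\label{m4}
m_4(F_\eps)=5(2+\eps)(132+106\eps+21\eps^2)-4(2+\eps)(3+2\eps)\,\eps I_\eps .
\end{equation}
\end{theorem}

\begin{proof}
We have $m_k(F_\eps)=\eps^{k-1}\E W_0^k$, so the first two moments are given by \eqref{Wmom}. Let $k\in\{3,4\}$.

1. \emph{A product ansatz.} For $x\in(\Z^d)^k$ let $h(x)$ be the product over all sites of $w_n$, where $n$ is the number of coordinates of $x$ at that site. We take $w_0=w_1=1$ and
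\[
w_2=\frac{3(2+\eps)}\eps,\qquad w_3=\frac{3(2+\eps)(12+5\eps)}{\eps^2},\qquad w_4=\frac{5(2+\eps)(132+106\eps+21\eps^2)}{\eps^3}.
\]
Let $\mathcal A$ be the generator of $\mathcal P_t$. Its adjoint action $h\mapsto h\mathcal A$ is bounded on $\ell^\infty$. The value $h\mathcal A(x)$ is a sum over unordered pairs of sites $\{u,v\}$. If these hold $n$ and $l$ coordinates, the corresponding term is $p(u-v)\Gamma_{n,l}$ times the weights of the other sites, where
\begin{align*}
\Gamma_{n,l}={}&\sum_{j=1}^n\binom nj\big(w_{n-j}w_{l+j}\lambda_{l+j,j}-w_nw_l\lambda_{n,j}\big)\\
&+\sum_{j=1}^l\binom lj\big(w_{n+j}w_{l-j}\lambda_{n+j,j}-w_nw_l\lambda_{l,j}\big).
\end{align*}
By \eqref{lambda}, $\lambda_{n,n}=1+\eps/(n+1)$ and
\[
\lambda_{2,1}=\frac\eps6,\qquad \lambda_{3,1}=\lambda_{3,2}=\frac\eps{12},\qquad \lambda_{4,1}=\lambda_{4,3}=\frac\eps{20},\qquad \lambda_{4,2}=\frac\eps{30}.
\]
We have $\Gamma_{1,0}=0$, and
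\begin{align*}
\Gamma_{1,1}&=-\Gamma_{2,0}=2(w_2\lambda_{2,1}-\lambda_{1,1}),\\
\Gamma_{2,1}&=-\tfrac13\Gamma_{3,0}=2w_3\lambda_{3,1}-w_2(\lambda_{1,1}+\lambda_{2,2}),\\
\Gamma_{4,0}&=4w_3(\lambda_{1,1}+\lambda_{3,3})+6w_2^2\lambda_{2,2}-w_4(8\lambda_{4,1}+6\lambda_{4,2}).
\end{align*}
Our choice of weights makes all of these vanish. The remaining coefficients are
\begin{align*}
\Gamma_{2,2}&=4(w_3\lambda_{3,1}-w_2^2\lambda_{2,1})+2(w_4\lambda_{4,2}-w_2^2\lambda_{2,2})=\frac{8(2+\eps)(3+2\eps)}{3\eps^2},\\
\Gamma_{3,1}&=3(w_2^2\lambda_{2,1}-w_3\lambda_{3,1})+2w_4\lambda_{4,1}-w_3(\lambda_{1,1}+\lambda_{3,3})=-\tfrac34\Gamma_{2,2}.
\end{align*}

2. \emph{The defect has a sign.} For $k=3$ we have $h\mathcal A=0$, so $h\mathcal P_t(0)=w_3$. For $k=4$, $h\mathcal A$ is supported on configurations that occupy two neighboring sites. The four labels can be divided in four ways into $3+1$ and in three ways into $2+2$. By \eqref{kpoint} and translation invariance,
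\[
\frac d{dt}h\mathcal P_t(0)=\sum_zp(z)\,\E\sum_y\big(4\Gamma_{3,1}\,a_y^3b_y+3\Gamma_{2,2}\,a_y^2b_y^2\big).
\]
Since $p$ is symmetric, $a_y^3b_y$ may be replaced by $\frac12(a_y^3b_y+a_yb_y^3)$. The right-hand side is then $-\frac32\Gamma_{2,2}\Psi(t)$. Hence
\begin{equation}\label{hP}
h\mathcal P_t(0)=w_4-\tfrac32\Gamma_{2,2}\int_0^t\Psi(s)\,ds .
\end{equation}

3. \emph{The limit $t\to\infty$.} We have $\E(W_0^t)^k=\one\mathcal P_t(0)$ and $h\ge1$. By \eqref{hP}, the martingale $W_0^t$ is bounded in $L^4$, so it converges in $L^4$. Next, $h-1\le C_\eps\sum_{i<j}\one_{x_i=x_j}$, which gives
\[
0\le(h-1)\mathcal P_t(0)\le C_\eps\,\E\big[V_t\,(W_0^t)^{k-2}\big],\qquad V_t=\sum_xK_{-t,0}(x,0)^2 .
\]
Now $\E V_t=G_t(0,0)\to0$, and $V_t\le W_0^t$. So the integrand tends to zero in probability and is dominated by the uniformly integrable family $(W_0^t)^{k-1}$. Therefore $\E W_0^k=\lim_th\mathcal P_t(0)$, and the theorem follows.
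\end{proof}

\section{Failure of the mean-field profile on the line}\label{s:1d}

Let $d=1$ and $p(\pm1)=\frac12$, and put $N=1/\eps$.

\begin{theorem}\label{t:1d}
There is $c>0$ such that $\eps I_\eps\ge c$ for all small $\eps$.
\end{theorem}

This implies Theorem~\ref{t:main}(iii). Indeed, \eqref{m4} gives $\limsup m_4(F_\eps)\le1320-24c$. So every vague limit point of $F_\eps$ has $m_1=1$ and $m_2=6$, by uniform integrability, and $m_4<1320$, by Fatou's lemma. The only multiple of a dilation of $f_\star$ with these first two moments is $f_\star$ itself, whose fourth moment is $1320$.

\subsection{Left and right paths}

A \emph{right path} follows every jump arrow that leaves its current site, and every split arrow that points to the right. A \emph{left path} is defined symmetrically. Population that starts weakly to the left of a right path stays so, and symmetrically for left paths. Since $0<q<1$, a left or right path always carries a positive fraction of the population of its starting point.

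\begin{lemma}\label{l:three}
For each $\beta\ge0$ there is $c>0$ such that the following holds for small $\eps$. Let $\pA$ be a left path started in $[x-\beta N,x]$, let $\pB$ be the right path from $x$, and let $\pC$ be the left path from $x+1$. Then for $N^2\le t\le4N^2$,
\[
\Prob\big(\pA_t=\pB_t,\ \pB<\pC\text{ on }[0,t]\big)\ge c\eps .
\]
\end{lemma}

\begin{proof}
1. The gap $X=\pB-\pA$ is a birth-death chain. From $j\ge1$ it goes up at rate $1+\eps$ and down at rate $1$. From $0$ it goes up at rate $\eps$. It is reversible for $\omega(0)=1/\eps$ and $\omega(j)=(1+\eps)^{j-1}$, $j\ge1$. Also, $X_s-\eps s$ is a martingale, so $\Prob_0(X_{s/2}\le\eps s)\ge\frac12$. By reversibility and the Cauchy--Schwarz inequality,
\[
\Prob_0(X_s=0)=\sum_j\Prob_0(X_{s/2}=j)^2\,\frac{\omega(0)}{\omega(j)}\ge\frac{\omega(0)}{4\sum_{j\le\eps s}\omega(j)}\ge\frac14e^{-\eps^2s}.
\]
By Donsker's theorem, $X$ reaches $0$ before time $N^2$ with probability at least $c(\beta)>0$. Hence $\Prob(X_t=0)\ge c$.

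2. Until it reaches $0$, the gap $\pC-\pB$ goes up at rate $1$ and down at rate $1+\eps$. It reaches $\lceil N\rceil$ before $0$ with probability $\eps/((1+\eps)^{\lceil N\rceil}-1)\ge c\eps$. From there it stays positive for time $4N^2$ with probability at least $c$, again by Donsker's theorem. So $\Prob(\pB<\pC\text{ on }[0,t])\ge c\eps$.

3. We claim that the two events are positively correlated. Give each path its own independent Poisson clocks, for left jumps, right jumps, and split arrows. While $\pA=\pB$, let $\pA$ ignore its own jump clocks and use those of $\pB$. This reproduces the joint law until $\pB$ meets $\pC$.

Each ring acts on $X$ by one of the nondecreasing maps
\[
j\mapsto j+\one_{j\ge1},\qquad j\mapsto j+1,\qquad j\mapsto(j-1)_+ .
\]
The two clocks that move $\pB$ to the right act by the first two maps, which are at least the identity. The clock that moves $\pB$ to the left acts by the third, which is at most the identity. So both events are decreasing in the two rightward clocks of $\pB$ and increasing in its leftward clock. Given the clocks of $\pB$, the events are independent. The claim now follows from the Harris inequality for Poisson processes \cite[Thm.~20.4]{LP}, which says that two bounded functions with the same directions of monotonicity have nonnegative covariance.
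\end{proof}

\subsection{Proof of Theorem \ref{t:1d}}

It suffices to show that $\Psi(t)\ge c\eps$ for $3N^2\le t\le4N^2$. We keep only the term $z=1$ in \eqref{I}. The idea is to let the two groups separate, then split the second one, and finally merge one of its fragments with the first.

1. \emph{Separation.} Let $\pA,\pB$ be the left and right paths from site $0$, and let $\pC,\pD$ be those from site $1$. For $N^2\le u\le2N^2$ consider the event
\[
\mathcal E_u=\big\{\pB<\pC\text{ on }[0,u],\quad\pC_u=\pD_u,\quad\pD_u-\pA_u\le\beta N\big\}.
\]
By the mirror image of Lemma~\ref{l:three}, the first two conditions hold together with probability at least $c_0\eps$, where $c_0$ does not depend on $\beta$.

Let $\sigma$ be the first meeting time of $\pB$ and $\pC$. Comparison with a symmetric walk gives $\Prob(\sigma>s)\le Cs^{-1/2}$. Since $(\pD-\pA)_s-\eps s$ is a martingale,
\[
\E(\pD-\pA)_{u\wedge\sigma}=1+\eps\,\E(u\wedge\sigma)\le C .
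\]
So $\Prob(\sigma>u,\ \pD_u-\pA_u>\beta N)\le C\eps/\beta$. Fixing $\beta$ large, we obtain $\Prob(\mathcal E_u)\ge c_0\eps/2$. On $\mathcal E_u$, the population from site $1$ occupies the single site $x=\pC_u$, and the population from site $0$ lies in $[\pA_u,x-1]$.

2. \emph{Splitting and merging.} Fix $t\in[3N^2,4N^2]$. Call a split arrow at a time $u\in[N^2,2N^2]$ \emph{good} if the following conditions hold.
\begin{itemize}
\item The event $\mathcal E$ holds just before time $u$. The arrow points from $x=\pC_{u-}$ to $x+1$, and its fraction $q$ lies in $[\frac13,\frac23]$.
\item The right path $\pB'$ from $x$ and the left path $\pC'$ from $x+1$, both started just after time $u$, satisfy $\pB'<\pC'$ on $[u,t]$ and $\pA_t=\pB'_t$.
\end{itemize}
Split arrows from $x$ to $x+1$ with $q\in[\frac13,\frac23]$ occur at rate $\eps/6$. By the Markov property and Lemma~\ref{l:three}, the expected number of good arrows is at least
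\[
\frac\eps6\cdot N^2\cdot\frac{c_0\eps}2\cdot c\eps=c'\eps .
\]

There is at most one good arrow. Indeed, the paths $\pB'$ and $\pC'$ of a good arrow both carry population from site $1$, and they stay apart until time $t$. So that population cannot be concentrated on one site again before time $t$, as a later good arrow would require. Hence a good arrow exists with probability at least $c'\eps$.

3. \emph{Conclusion.} Suppose there is a good arrow, and let $y=\pA_t$. The population from site $0$ and the fragment left at $x$ both stay between $\pA$ and $\pB'$. So both are at $y$ at time $t$. The other fragment stays weakly to the right of $\pC'$, and $\pC'_t>y$. Thus $a_y=1$ and $b_y=1-q$, and
\[
a_yb_y(a_y-b_y)^2=(1-q)q^2\ge\tfrac2{27}.
\]
Therefore $\Psi(t)\ge c'\eps/27$, which completes the proof. \qed

\begin{remark}
We have not identified the limiting profile for $d=1$, nor shown that it is unique. We expect it to be the distribution of atom sizes in the stationary Howitt--Warren process \cite{HW,SSS} with characteristic measure proportional to $q(1-q)\,dq$. Its exponent at small sizes is an open question.
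\end{remark}

\end{document}
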